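\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ss{{\mathbb S}}
\def\mcS{{\mathcal S}}
\def\mcF{{\mathcal F}}
\def\mcC{{\mathcal C}}
\def\mcD{{\mathcal D}}
\def\mcQ{{\mathcal Q}}
\def\mcR{{\mathcal R}}
\def\CL{{\mathcal L}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\tr{{\rm tr}}
\def\dist{{\rm dist}}
\def\ind{{\rm ind}}
\def\Div{{\rm div}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{proposition}[theorem]{\sc Proposition\rm}
\newtheorem{definition}[theorem]{\sc Definition\rm}
\newtheorem{open}[theorem]{\sc Open problem\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}
\numberwithin{equation}{section}

\begin{document}

\title{Stable point defects have degree $\pm\frac12$\\ in the two-dimensional Landau-de Gennes model}
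\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider critical points of the planar Landau-de Gennes energy under a logarithmic energy bound, with no assumption of symmetry or minimality. We prove that if the Morse index is bounded, or merely sublogarithmic, then every defect has degree $\pm\frac12$ and carries exactly one quantum of bulk energy, and no bulk energy remains elsewhere. Thus the stability dichotomy known for radially symmetric defects governs all such equilibria. The main step is a classification of stable harmonic maps from a cylinder into the projective plane, obtained by cutting a Jacobi field along a fold curve of the map.
\end{abstract}

\section{Introduction}

In the Landau-de Gennes theory, the state of a nematic liquid crystal in a domain $\Omega\subset\RR^2$ is a map with values in
\[
\mcS_0=\{Q\in\RR^{3\times3}:\ Q=Q^t,\ \tr(Q)=0\}.
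\]
Equilibria are the critical points of
\[
\mcF_\eps(Q;\Omega)=\int_\Omega e_\eps(Q)\,dx,\qquad e_\eps(Q)=\frac12|\nabla Q|^2+\frac1{\eps^2}W(Q),
\]
where $\eps>0$, $W=f_{bulk}-\min f_{bulk}$ and
\[
f_{bulk}(Q)=-\frac{a^2}2\tr(Q^2)-\frac{b^2}3\tr(Q^3)+\frac{c^2}4\big(\tr(Q^2)\big)^2,\qquad a^2\ge0,\quad b^2,c^2>0.
\]
They are the smooth solutions of
\begin{equation}\label{EL}
\eps^2\Delta Q=DW(Q)=-a^2Q-b^2\Big[Q^2-\frac13|Q|^2I_3\Big]+c^2|Q|^2Q .
\end{equation}
The potential $W$ vanishes exactly on
\[
\mcS_*=\Big\{s_+\Big(n\otimes n-\frac13I_3\Big):\ n\in\Ss^2\Big\},\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2},
\]
which is a copy of $\RR P^2$. The model far field of a defect of degree $\frac k2$ is the map $Q_k:\RR^2\setminus\{0\}\to\mcS_*$ with director $n=(\cos\frac{k\f}2,\sin\frac{k\f}2,0)$, where $\f$ is the polar angle. The maps $Q_1$ and $Q_{-1}$ differ by a rotation of the target.

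Our aim is to decide which point defects can be stable, without imposing any symmetry. Stability is measured by the second variation
\[
\CL[Q](P)=\int_\Omega\Big\{|\nabla P|^2+\frac1{\eps^2}D^2W(Q)(P,P)\Big\}\,dx .
\]

\begin{definition}
The Morse index $\ind(Q;U)$ of a solution $Q$ in an open set $U$ is the supremum of the dimensions of the subspaces of $C_c^\infty(U,\mcS_0)$ on which $\CL[Q]$ is negative definite. We call $Q$ stable in $U$ if $\ind(Q;U)=0$.
\end{definition}

We say that $Q$ is \emph{non-orientable} on a circle if it maps the circle to a non-contractible loop in a fixed tubular neighborhood of $\mcS_*$. The distance from $Q$ to the half-degree fields, at scale $r$ around a point $z$, is
\[
\mcD(Q;z,r)=\min_{\mcR\in SO(3)}\big\|Q(z+r\,\cdot)-\mcR Q_1\mcR^t\big\|_{L^2(B_1\setminus B_{1/2})}.
\]
The quantum of bulk energy will be
\[
\kappa=\frac\pi4\,s_+^2 .
\]

\subsection{Physical background}

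The parameter $\eps$ is the ratio of the nematic correlation length to the size of the sample. For small $\eps$, the material is nearly uniaxial outside small cores, which are the cross-sections of straight disclination lines. Since $\pi_1(\RR P^2)=\ZZ_2$, topology only detects the parity of a defect. Integer lines are expected to disappear by escaping into the third dimension \cite{CK}, and among the half-integer lines only those of strength $\pm\frac12$ are expected to persist.

Experiments and simulations often produce metastable states, which are neither symmetric nor globally minimizing. It is therefore natural to ask whether stability alone selects the degree $\pm\frac12$.

\subsection{Main mathematical results}

For symmetric solutions, the answer was found by Ignat, Nguyen, Slastikov and Zarnescu. See also Geng, Wang, Zhang and Zhang \cite{GWZZ} for the stability statement.

\begin{theorem}[\cite{INSZ-inst,INSZ-stab}]\label{Thm:Rad}
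Let $\eps=1$ and $k\neq0$. The $k$-radially symmetric solution of \eqref{EL} in $\RR^2$ constructed in \cite{INSZ-inst}, which is asymptotic to $Q_k$, is stable if $|k|=1$ and unstable if $|k|\ge2$.
\end{theorem}

These solutions have energy of order $\log R$ in $B_R$, and $\int_{\RR^2}W(Q)=k^2\kappa$ by the Pohozaev identity. Our first result concerns every entire solution with this energy growth. Nothing is assumed about its degree or its limit at infinity.

\begin{theorem}[{\bf Entire solutions}]\label{Thm:Entire}
Let $Q$ be a non-constant solution of \eqref{EL} in $\RR^2$ with $\eps=1$, such that $\mcF_1(Q;B_R)=O(\log R)$ as $R\to\infty$. Assume that $Q$ is stable or, more generally, that $\ind(Q;B_R)=o(\log R)$. Then
\begin{enumerate}[(i)]
\item $\int_{\RR^2}W(Q)\,dx=\kappa$;
\item $\dist(Q(x),\mcS_*)\to0$ as $|x|\to\infty$, and $Q$ is non-orientable on all large circles $\partial B_R$;
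\item $\displaystyle\frac1{\log R}\int_1^R\mcD(Q;0,r)\,\frac{dr}r\to0$ as $R\to\infty$.
\end{enumerate}
If in addition $\ind(Q;\RR^2)<\infty$ and $\sup_R\mcF_1(Q;B_{2R}\setminus B_R)<\infty$, then $\mcD(Q;0,r)\to0$ as $r\to\infty$.
\end{theorem}

Our main result describes the defects of arbitrary equilibria in an arbitrary domain. No boundary condition is prescribed.

\begin{theorem}[{\bf Quantization}]\label{Thm:Quant}
Let $Q_\eps$ solve \eqref{EL} in $\Omega$ for a sequence $\eps\to0$, and assume that
\begin{equation}\label{Hyp}
\mcF_\eps(Q_\eps;\Omega)\le\Lambda|\log\eps|,\qquad\ind(Q_\eps;\Omega)=o(|\log\eps|).
\end{equation}
Let $\Omega'\Subset\Omega$. Along a subsequence, there are an integer $0\le J\le\frac\Lambda{2\kappa}$, a number $r_0>0$ and points $z_1^\eps,\dots,z_J^\eps$ with $B_{2r_0}(z_j^\eps)\subset\Omega$, such that for every $\alpha\in(0,1)$:
\begin{enumerate}[(i)]
\item $|z_i^\eps-z_j^\eps|\ge\eps^\alpha$ for $i\ne j$ and small $\eps$;
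\item on $\Omega'\setminus\bigcup_jB_{\eps^\alpha}(z_j^\eps)$, $\dist(Q_\eps,\mcS_*)\to0$ uniformly and $\eps^{-2}W(Q_\eps)\to0$ in $L^1$;
\item $\eps^{-2}\int_{B_{\eps^\alpha}(z_j^\eps)}W(Q_\eps)\,dx\to\kappa$, and $Q_\eps$ is non-orientable on $\partial B_{\eps^\alpha}(z_j^\eps)$ for small $\eps$;
\item $\displaystyle\frac1{|\log\eps|}\int_\eps^{r_0}\mcD(Q_\eps;z_j^\eps,r)\,\frac{dr}r\to0$.
\end{enumerate}
In particular, if $z_j^\eps\to z_j$, then $\eps^{-2}W(Q_\eps)\rightharpoonup\kappa\sum_j\delta_{z_j}$ as measures in $\Omega'$.
\end{theorem}

\begin{remark}
The solutions of Theorem \ref{Thm:Rad} show that half-degree defects do occur, and that the index assumption cannot be dropped. The proof also shows that an entire solution with logarithmic energy growth and $\int W(Q)\notin\{0,\kappa\}$ satisfies $\liminf_{R\to\infty}\ind(Q;B_R)/\log R>0$.
\end{remark}

\begin{remark}
We only use that $W$ is smooth and frame-invariant, that it vanishes exactly on $\mcS_*$ with a Hessian positive in the normal directions, and the bound \eqref{Linfty} below. Hence the results also hold for $-\frac{b^4}{27c^2}<a^2<0$, that is, at every temperature below the nematic-isotropic transition.
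\end{remark}

For energy minimizers, the structure of planar defects was analyzed by Canevari \cite{Can} and by Golovaty and Montero \cite{GM}, and for general vacuum manifolds by Monteil, Rodiac and Van Schaftingen \cite{MRV}. A three-component model was treated in \cite{BPP}, and further results for symmetric boundary data are in \cite{DRSZ,INSZ-sym}. The analysis of minimizers relies on comparison maps, which are not available under \eqref{Hyp}.

In the Ginzburg-Landau theory, the defects of general critical points were described by Bethuel, Brezis and H\'elein \cite{BBH}, and the bulk energy of entire solutions is quantized by a theorem of Brezis, Merle and Rivi\`ere \cite{BMR}. Building on this and on Mironescu's work \cite{Mir}, Liu and Zhao \cite{LZ} recently proved that the stable entire solutions whose modulus tends to one are the constants and the radial vortices of degree $\pm1$. In that theory the vacuum manifold is a circle, and the far field is identified before stability is used.

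Here the far field is, a priori, a harmonic map from a cylinder into $\RR P^2$. It need not be a closed geodesic: in the variable $t=\log r$, every solution of the pendulum equation $\theta''=\sin\theta\cos\theta$ gives a harmonic director $(\sin\theta\cos\f,\sin\theta\sin\f,\cos\theta)$. The far field therefore has to be identified by stability. This is the purpose of the next result, on which both theorems rest.

\begin{theorem}[{\bf Rigidity}]\label{Thm:Cyl}
Let $L>0$, $\sigma\in\{\pm1\}$ and $\mcC=(\RR/L\ZZ)\times\RR$. Let $n:\RR^2\to\Ss^2$ be a smooth solution of $\Delta n+|\nabla n|^2n=0$ with $n(x+L,y)=\sigma n(x,y)$. Assume that
\begin{enumerate}
\item[{\bf(H1)}] $|n_x|^2-|n_y|^2=1$ and $n_x\cdot n_y=0$;
\item[{\bf(H2)}] $\int_0^Ln\times n_y\,dx=0$ for all $y$;
\item[{\bf(H3)}] $\int_{\mcC\cap\{|y|<T\}}|\nabla n|^2=O(T)$ as $T\to\infty$;
\item[{\bf(H4)}] $\mcQ(V):=\int_\mcC\big(|\nabla V|^2-|\nabla n|^2|V|^2\big)\ge0$ for every Lipschitz field $V$ with $V\cdot n=0$ and $V(x+L,y)=\sigma V(x,y)$ which vanishes for large $|y|$.
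\end{enumerate}
Then $\sigma=-1$, $L=\pi$ and $n=\mcR(\cos x,\sin x,0)$ for some $\mcR\in SO(3)$.
\end{theorem}

In the application, $L^2/\pi^2$ is the bulk energy of the defect in units of $\kappa$. The inequality $L\le\pi$ comes from rotating a translation mode by a right angle, in the spirit of Siu and Yau \cite{SY}. This is a nonlinear form of the escape in the third dimension. It does not exclude $L<\pi$, nor non-geodesic maps with $L=\pi$. Moreover, the complex structure of $\Ss^2$ does not descend to $\RR P^2$, so the usual argument with holomorphic sections does not apply.

We turn this non-orientability to our advantage. It forces the Jacobian of $n$ to change sign, and hence it produces a curve running along the cylinder on which $n_y=0$. The infinitesimal generator of the classical associated family of $n$ is a multivalued Jacobi field, but it becomes continuous once the cylinder is cut along this curve. Its second variation can be computed exactly, and it is negative unless $n$ is a geodesic. To our knowledge this construction is new.

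Our theorems determine the degree, the bulk energy and the far field of stable defects. They do not determine the profile of the core, and they leave the following questions open.

\begin{open}
Is every non-constant stable entire solution radially symmetric, up to translations and rotations? Can the logarithmic energy bound be removed? If the index is bounded, are the limit points $z_j$ in Theorem \ref{Thm:Quant} distinct?
\end{open}

Section \ref{sec:rigid} contains the proof of Theorem \ref{Thm:Cyl}. In Section \ref{sec:comp} we collect the identities and compactness properties needed for solutions of \eqref{EL}. Theorems \ref{Thm:Entire} and \ref{Thm:Quant} are proved in Section \ref{sec:quant}.

\section{Rigidity}\label{sec:rigid}

Throughout this section $n$ satisfies the hypotheses of Theorem \ref{Thm:Cyl}.

\medskip
{\bf Some notation}. We write $\oint$ for the integral in $x$ over one period at a fixed height $y$, and
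\[
q(V,V')=\nabla V\cdot\nabla V'-|\nabla n|^2\,V\cdot V',\qquad V\cdot\nabla Z=(V\cdot Z_x,\,V\cdot Z_y).
\]
A field $V$ is tangent if $V\cdot n=0$. A smooth tangent field $Z$ is a Jacobi field if $\Delta Z+|\nabla n|^2Z$ is parallel to $n$. In that case
\begin{equation}\label{Jac}
q(Z,V)=\Div(V\cdot\nabla Z)\quad\text{for every tangent field }V.
\end{equation}
By the symmetries of the equation, $n_x$, $n_y$, $yn_x-xn_y$ and $p\times n$ with $p\in\RR^3$ are Jacobi fields. We fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and set $\chi_T(y)=\chi(y/T)$.

\subsection{An upper bound for the period}

\begin{lemma}\label{Lem:Period}
We have $\sigma=-1$ and $L\le\pi$.
\end{lemma}

\begin{proof}
The field $w=n\times n_x$ is tangent and $L$-periodic, and
\[
\Delta w=-2|\nabla n|^2w+2(n_x\times n_{xx}+n_y\times n_{xy}).
\]
Since $n\cdot n_{xx}=-|n_x|^2$ and $n\cdot n_{xy}=-n_x\cdot n_y$, (H1) gives
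\[
w\cdot(\Delta w+|\nabla n|^2w)=2|n_x|^4+2(n_x\cdot n_y)^2-|\nabla n|^2|n_x|^2=|n_x|^2 .
\]
Thus, if $\zeta(x+L,y)=\sigma\zeta(x,y)$ and $\zeta$ vanishes for large $|y|$,
\[
0\le\mcQ(\zeta w)=\int_\mcC|n_x|^2\big(|\nabla\zeta|^2-\zeta^2\big).
\]
By (H3), $\int_\mcC|n_x|^2|\chi_T'|^2\to0$ as $T\to\infty$. On the other hand $\int_\mcC|n_x|^2\chi_T^2\ge2LT$, because $|n_x|\ge1$. If $\sigma=1$, the choice $\zeta=\chi_T$ gives a contradiction. If $\sigma=-1$, we add the inequalities for $\zeta=\chi_T\cos\frac{\pi x}L$ and $\zeta=\chi_T\sin\frac{\pi x}L$, and obtain $\pi^2/L^2\ge1$.
\end{proof}

By (H1) we may define an orthonormal frame $(n,\tau,m)$ and a function $\vartheta$ by
\begin{equation}\label{frame}
n_x=\sqrt{1+\vartheta^2}\,\tau,\qquad m=n\times\tau,\qquad n_y=\vartheta\,m .
\end{equation}
Harmonic maps into the sphere are real analytic, and so is $\vartheta$. Since $\sigma=-1$,
\begin{equation}\label{anti}
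\vartheta(x+L,y)=-\vartheta(x,y).
\end{equation}
If $\vartheta\equiv0$, then $n$ runs along a great circle with unit speed and $n(L)=-n(0)$. Lemma \ref{Lem:Period} then gives $L=\pi$, and Theorem \ref{Thm:Cyl} follows. \emph{From now on we assume that $\vartheta\not\equiv0$, and we seek a contradiction.}

\subsection{The associated Jacobi field}

Since $n\times\Delta n=0$, there is a map $\psi:\RR^2\to\RR^3$ with
\[
\psi_x=n\times n_y,\qquad\psi_y=-n\times n_x .
\]
This is the classical surface of constant Gauss curvature attached to $n$; see \cite{Hel}. By (H2), $\psi$ is $L$-periodic in $x$. Also
\begin{equation}\label{Hsys}
\Delta\psi=2\,n_x\times n_y=2\,\psi_x\times\psi_y .
\end{equation}
Consider the vector
\[
K=\oint(\psi_y+\psi\times\psi_x),
\]
an analogue of the flux of Korevaar, Kusner and Solomon \cite{KKS}. Its derivative in $y$ equals $\oint(\Delta\psi-2\psi_x\times\psi_y)=0$, so $K$ is constant.

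\begin{lemma}\label{Lem:Y}
Let $p\in\RR^3$, $(x_0,y_0)\in\RR^2$ and $\Theta=(y-y_0)\partial_x-(x-x_0)\partial_y$. Then
\[
Y=(\psi-p)\times n+\Theta n
\]
is a Jacobi field on $\RR^2$, and
\begin{align}
n_x\cdot Y_y-Y\cdot n_{xy}&=-\partial_x(Y\cdot n_y),\label{W1}\\
Y\cdot\nabla n_y-n_y\cdot\nabla Y&=\big(\partial_y(Y\cdot n_x),\,-\partial_x(Y\cdot n_x)\big),\label{W2}\\
n\times Y_y+Y\times n_y&=(\psi-p)\times\psi_x+\Theta\psi_x.\label{W3}
\end{align}
\end{lemma}

\begin{proof}
We have $\Delta\psi\times n=0$ by \eqref{Hsys}, and $\psi_x\times n_x+\psi_y\times n_y=0$. Hence $\Delta(\psi\times n)=-|\nabla n|^2\,\psi\times n$, and $Y$ is a Jacobi field.

Since $\psi_x\times n=n_y$ and $\psi_y\times n=-n_x$,
\[
Y_x=(\psi-p)\times n_x+\Theta n_x,\qquad Y_y=(\psi-p)\times n_y+\Theta n_y .
\]
By (H1) it follows that
\[
Y_x\cdot n_y+Y_y\cdot n_x=\Theta(n_x\cdot n_y)=0,\qquad
Y_x\cdot n_x-Y_y\cdot n_y=\tfrac12\Theta\big(|n_x|^2-|n_y|^2\big)=0 .
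\]
Together with $Y\cdot\Delta n=0$, this gives \eqref{W1} and \eqref{W2}. Identity \eqref{W3} follows from the formula for $Y_y$ and the Jacobi identity for the cross product.
\end{proof}

\subsection{Cutting along the fold}

We first choose the heights at which the test field will be truncated. By the small energy theorem of Sacks and Uhlenbeck \cite{SU}, there is $\eta_*>0$ such that a harmonic map into $\Ss^2$ with $\int|\nabla n|^2\le\eta_*$ on a disk has all its derivatives bounded on the concentric disk of half the radius, in terms of the radius only. Fix a small $d\in(0,L/8)$, and call a height $y_0$ \emph{good} if
\[
\int_{\mcC\cap\{|y-y_0|<4d\}}|\nabla n|^2\le\eta_* .
\]
By (H3), if $d$ is small enough there are good heights tending to $+\infty$ and to $-\infty$. Each derivative of $n$ is bounded on $\{|y-y_0|\le2d\}$, uniformly over the good heights $y_0$. We set
\[
\delta(y)=\max_x\big(|n_y|+|n_{xy}|\big).
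\]
Then $\delta\le C$ at good heights. Here and in the rest of this section, constants do not depend on the good heights chosen.

\begin{lemma}\label{Lem:Cut}
Let $y_-<y_+$ be good heights. There are points $p_\pm=\psi(x_\pm,y_\pm)$ such that
\[
0\le K\cdot(p_+-p_-)-L(y_+-y_-)+C\big(\delta(y_+)+\delta(y_-)\big).
\]
\end{lemma}

\begin{proof}
Let $\mcC_0=\mcC\cap\{y_-\le y\le y_+\}$.

\step{1} We construct the cut. By \eqref{anti}, the zero set of $\vartheta$ meets every loop in $\mcC_0$ which winds once around the cylinder. Therefore one of its connected components meets both boundary circles. This component is a compact semianalytic set, so it is arcwise connected. We obtain a simple arc $\Gamma\subset\mcC_0$ on which $n_y=0$, which joins the two boundary circles and meets them only at its endpoints. It has measure zero, since $\vartheta\not\equiv0$.

On $\mcC_0\setminus\Gamma$ the coordinate $x$ has a bounded continuous branch $\xi$. There are lifts $(x_\pm,y_\pm)$ of the endpoints of $\Gamma$ such that $\xi(x,y_\pm)=x$ for $x_\pm<x<x_\pm+L$. If $F$ is smooth and vanishes on $\Gamma$, then $\xi F$ and $\xi^2F$ are Lipschitz. In particular
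\[
U=\psi\times n+y\,n_x-\xi\,n_y
\]
is a Lipschitz tangent field for $y_-\le y\le y_+$, with $U(x+L,y)=-U(x,y)$. Away from $\Gamma$ it is locally one of the fields of Lemma \ref{Lem:Y}.

\step{2} We compute the energy of $U$. Let $Z=\psi\times n+yn_x$. The function
\[
g=U\cdot n_x=Z\cdot n_x=y|n_x|^2-\psi\cdot\psi_y
\]
is smooth on $\mcC$. On $\mcC_0\setminus\Gamma$, consider the vector field
\[
X=U\cdot\nabla U+\xi\,(U\cdot\nabla n_y-n_y\cdot\nabla U)-(0,g).
\]
By \eqref{W2}, $X=U\cdot\nabla U+\xi\,(g_y,-g_x)-(0,g)$. Hence $\Div X=q(U,U)$ by \eqref{Jac}. We can also write
\[
X=U\cdot\nabla Z-(U\cdot n_y,\,g)-\xi\,n_y\cdot\nabla U .
\]
In this expression $\xi$ and $\xi^2$ only multiply smooth functions which vanish on $\Gamma$. Thus $X$ is Lipschitz on $\mcC_0$, and the divergence theorem gives
\begin{equation}\label{inner}
\int_{\mcC_0}q(U,U)=I_+-I_-,\qquad I_\pm=\oint_{y=y_\pm}U\cdot U_y-L\,g(x_\pm,y_\pm).
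\end{equation}
Since $|n_x|=1$ on $\Gamma$,
\begin{equation}\label{gcut}
g(x_\pm,y_\pm)=y_\pm-p_\pm\cdot\psi_y(x_\pm,y_\pm).
\end{equation}

\step{3} We extend $U$ to $\{y>y_+\}$. Near the segment $(x_+,x_++L)\times\{y_+\}$ we have $U=Z_++Y$, where
\[
Z_+=p_+\times n+y_+n_x-x_+n_y
\]
is an antiperiodic Jacobi field, and $Y$ is the field of Lemma \ref{Lem:Y} with $p=p_+$ and $(x_0,y_0)=(x_+,y_+)$. The field $Y$ vanishes at both ends of the segment. Since $|\psi_x|=|n_y|$, on the segment we have
\[
|Y|+|Y_x|\le C\delta(y_+),\qquad|Y_y|\le C .
\]
Extend $Y(\cdot,y_+)$ antiperiodically in $x$. For $y\ge y_+$, let $V_+(x,y)$ be the orthogonal projection of $\chi_d(y-y_+)\,Y(x,y_+)$ onto $n(x,y)^\perp$. Since $y_+$ is good, $\int_{y>y_+}q(V_+,V_+)=O(\delta(y_+))$.

For large $T$, we continue $U$ by $V=\chi_TZ_++V_+$. By \eqref{Jac},
\[
\int_{y>y_+}q(V,V)=\int_{y>y_+}|\chi_T'|^2|Z_+|^2-\oint_{y=y_+}(Z_++2Y)\cdot\partial_yZ_++O(\delta(y_+)).
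\]
The first term tends to $0$ as $T\to\infty$, by (H3). Adding $I_+$, we get
\begin{multline}\label{top}
I_++\lim_{T\to\infty}\int_{y>y_+}q(V,V)\\
=\oint_{y=y_+}\big(Z_+\cdot Y_y-Y\cdot\partial_yZ_+\big)-L\,g(x_+,y_+)+O(\delta(y_+)).
\end{multline}

The integral on the right is linear in $Z_+$. By \eqref{W1} and \eqref{W2}, the terms $y_+n_x$ and $x_+n_y$ contribute nothing, because $Y$ vanishes at the ends of the segment. By \eqref{W3}, the term $p_+\times n$ contributes
\[
p_+\cdot\int_{x_+}^{x_++L}\big[(\psi-p_+)\times\psi_x-(x-x_+)\psi_{xy}\big]\,dx
=p_+\cdot\big(K-L\,\psi_y(x_+,y_+)\big).
\]
In view of \eqref{gcut}, the right hand side of \eqref{top} equals
\[
K\cdot p_+-Ly_++O(\delta(y_+)).
\]

\step{4} We extend $U$ to $\{y<y_-\}$ in the same way. All boundary terms change sign, so that
\[
-I_-+\lim_{T\to\infty}\int_{y<y_-}q(V,V)=-K\cdot p_-+Ly_-+O(\delta(y_-)).
\]
The resulting field $V$, equal to $U$ on $\mcC_0$, is admissible in (H4). The lemma follows from $\mcQ(V)\ge0$ and \eqref{inner}, on letting $T\to\infty$.
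\end{proof}

It remains to find the sign of the leading term. We choose a positively oriented orthonormal basis of $\RR^3$ in which $K_1=K_2=0$.

\begin{lemma}\label{Lem:Sign}
In the setting of Lemma \ref{Lem:Cut},
\[
K\cdot(p_+-p_-)-L(y_+-y_-)=-\int_{\mcC_0}\big(n_3^2+2\tau_3^2\big)+O\big(\delta(y_+)+\delta(y_-)\big).
\]
\end{lemma}

\begin{proof}
Write $\{u,v\}=u_xv_y-u_yv_x$. By \eqref{Hsys}, $\Delta\psi_1=2\{\psi_2,\psi_3\}$ and $\Delta\psi_3=2\{\psi_1,\psi_2\}$. Hence
\[
\frac d{dy}\oint2\psi_1\psi_3\,\partial_x\psi_2=\oint2\{\psi_2,\psi_1\psi_3\}=\oint(\psi_1\Delta\psi_1-\psi_3\Delta\psi_3).
\]
It follows that the function
\[
B(y)=\oint\big(\psi_3\,\partial_y\psi_3-\psi_1\,\partial_y\psi_1+2\psi_1\psi_3\,\partial_x\psi_2\big)
\]
satisfies $B'=\oint(|\nabla\psi_3|^2-|\nabla\psi_1|^2)$.

At height $y_\pm$ we have $\psi=p_\pm+O(\delta(y_\pm))$ and $\nabla\psi=O(1)$. Note also that
\[
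K_3=\oint(\partial_y\psi_3+2\psi_1\partial_x\psi_2),\qquad K_1=\oint(\partial_y\psi_1-2\psi_3\partial_x\psi_2).
\]
Expanding $B$ around $p_\pm$, we obtain
\[
B(y_\pm)=(p_\pm)_3K_3-(p_\pm)_1K_1+O(\delta(y_\pm))=K\cdot p_\pm+O(\delta(y_\pm)).
\]
The same computation applies after a quarter turn about the third axis, which replaces $\psi_1$ by $\psi_2$. We average the two results and use $|\nabla\psi|=|\nabla n|$:
\begin{equation}\label{id1}
K\cdot(p_+-p_-)=\frac12\int_{\mcC_0}\big(3|\nabla\psi_3|^2-|\nabla n|^2\big)+O\big(\delta(y_+)+\delta(y_-)\big).
\end{equation}
Multiplying the equation for $n_3$ by $n_3$, we also have
\begin{equation}\label{id2}
\int_{\mcC_0}\big(|\nabla n_3|^2-|\nabla n|^2n_3^2\big)=O\big(\delta(y_+)+\delta(y_-)\big).
\end{equation}

By \eqref{frame}, $|\nabla n|^2=1+2\vartheta^2$ and
\[
|\nabla\psi_3|^2=\vartheta^2\tau_3^2+(1+\vartheta^2)m_3^2,\qquad|\nabla n_3|^2=(1+\vartheta^2)\tau_3^2+\vartheta^2m_3^2 .
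\]
Since $n_3^2+\tau_3^2+m_3^2=1$, this yields the pointwise identity
\[
\big(3|\nabla\psi_3|^2-|\nabla n|^2\big)-\big(|\nabla n_3|^2-|\nabla n|^2n_3^2\big)-2=-2n_3^2-4\tau_3^2 .
\]
We integrate it over $\mcC_0$ and use \eqref{id1} and \eqref{id2}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Cyl}}

By Lemmas \ref{Lem:Cut} and \ref{Lem:Sign}, for all good heights $y_-<y_+$,
\begin{equation}\label{final}
\int_{\mcC\cap\{y_-<y<y_+\}}n_3^2\le C\big(\delta(y_+)+\delta(y_-)\big).
\end{equation}
The right hand side is bounded, so $n_3\in L^2(\mcC)$.

Let $y_j\to\pm\infty$ be good heights. A subsequence of $n(x,y_j+y)$ converges smoothly on $\{|y|\le d\}$, and the limit has the form $(\cos\theta,\sin\theta,0)$. By (H1), $\theta_x^2-\theta_y^2=1$ and $\theta_x\theta_y=0$, so $\theta_y=0$. Hence $\delta(y_j)\to0$.

Now \eqref{final} gives $n_3\equiv0$. The same use of (H1) gives $n_y\equiv0$, which contradicts $\vartheta\not\equiv0$. \hfill$\Box$

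\section{Compactness}\label{sec:comp}

For a solution $Q$ of \eqref{EL} we write
\[
\nu(U)=\frac1{\eps^2}\int_UW(Q)\,dx,\qquad A_T=\{e^{-T}<|x|<e^T\},
\]
and we use the coordinates $x=e^t(\cos\f,\sin\f)$.

\subsection{Identities and pointwise bounds}

Since $DW(Q)$ commutes with $Q$, we have $\Div[Q,\nabla Q]=0$. Suppose that $Q$ solves \eqref{EL} in a disk centered at the origin. Integrating this conservation law, and multiplying \eqref{EL} by $\partial_\f Q$ and by $x\cdot\nabla Q$, we obtain on every concentric circle
\begin{gather}
\int_0^{2\pi}[Q,Q_t]\,d\f=0,\qquad\int_0^{2\pi}Q_t\cdot Q_\f\,d\f=0,\label{flux}\\
4\nu(B_{e^t})=\int_0^{2\pi}\Big(|Q_\f|^2-|Q_t|^2+\frac{2e^{2t}}{\eps^2}W(Q)\Big)\,d\f.\label{Poh}
\end{gather}
In particular, for $r_1<r_2$,
\begin{equation}\label{lower}
\mcF_\eps(Q;B_{r_2}\setminus B_{r_1})\ge2\nu(B_{r_1})\log\frac{r_2}{r_1}.
\end{equation}

Next, $\eps^2\Delta|Q|^2\ge c^2|Q|^4-C$. The Keller-Osserman estimate and interior gradient estimates give
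\begin{equation}\label{Linfty}
|Q|+\eps|\nabla Q|\le C\quad\text{at distance at least $\eps$ from }\partial\Omega,
\end{equation}
where $C=C(a,b,c)$. Consequently, if $B_{2\eps}(x)\subset\Omega$ and $\gamma>0$,
\begin{equation}\label{core}
\dist(Q(x),\mcS_*)\ge\gamma\quad\Longrightarrow\quad\nu(B_\eps(x))\ge c_\gamma>0 .
\end{equation}

\subsection{Limits of solutions}

The first lemma is the usual Bochner argument; cf.\ \cite{CS,MZ}.

\begin{lemma}\label{Lem:Small}
There are $\eta_0,C>0$ with the following property. If $Q$ solves \eqref{EL} in $B_{4r}$, $\eps\le r$ and $E:=\mcF_\eps(Q;B_{4r})\le\eta_0$, then
\[
\sup_{B_r}e_\eps(Q)+\int_{B_r}\Big(|\nabla^2Q|^2+\frac1{\eps^4}W(Q)\Big)\le\frac{CE}{r^2}.
\]
\end{lemma}

\begin{proof}
On $\mcS_*$, the Hessian of $W$ vanishes in the tangent directions. Its normal eigenvalues are $b^2s_+$ (twice) and $\frac13s_+(4c^2s_+-b^2)$, which are positive. So, near $\mcS_*$, $W$ is comparable to $\dist(\cdot,\mcS_*)^2$, and
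\[
|DW|^2\ge2c_0W,\qquad D^2W\ge-C\sqrt W
\]
for some $c_0>0$. By \eqref{core}, these bounds apply in $B_{2r}$ if $\eta_0$ is small. There, $e=e_\eps(Q)$ satisfies
\begin{align*}
\Delta e&=|\nabla^2Q|^2+\frac2{\eps^2}\sum_iD^2W(\partial_iQ,\partial_iQ)+\frac1{\eps^4}|DW|^2\\
&\ge|\nabla^2Q|^2+\frac{c_0}{\eps^4}W-Ce^2 .
\end{align*}
A nonnegative function with $\Delta e\ge-Ce^2$ and small integral on a disk is bounded at the center by a multiple of its mean \cite[Section 4.3]{MS}. Thus $e\le CE/r^2$ in $B_{3r/2}$. Testing the differential inequality with a cut-off function gives the integral bound.
\end{proof}

\begin{lemma}\label{Lem:Limit}
Let $Q^j$ solve \eqref{EL} with $\eps=\eps_j\to0$. Let $U$ be an open set such that, on each $U'\Subset U$ and for large $j$, the maps $Q^j$ are defined, stable, and have bounded energy. Then a subsequence converges weakly in $H^1_{loc}(U)$ to a smooth harmonic map $Q^\infty:U\to\mcS_*$, and:
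\begin{enumerate}[(a)]
\item there is a locally finite set $\Sigma\subset U$ such that, locally in $U\setminus\Sigma$, $Q^j\to Q^\infty$ uniformly and in $H^1$, and $\eps_j^{-2}W(Q^j)\to0$ in $L^1$;
\item the second variation of the Dirichlet energy at $Q^\infty$, among $\mcS_*$-valued maps, is nonnegative for compactly supported variations.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $Q^j$ converges weakly in $H^1_{loc}$ and $e_{\eps_j}(Q^j)\,dx$ converges to a measure. Let $\Sigma$ be the set of atoms of this measure with mass at least $\eta_0$. Then (a) follows from Lemma \ref{Lem:Small} and the compact embeddings of $H^2$.

Let $A\in C_c^\infty(U,so(3))$ and $Q_\lambda=e^{\lambda A}Qe^{-\lambda A}$. Since $W(Q_\lambda)=W(Q)$, the first two derivatives of the energy at $\lambda=0$ are
\begin{equation}\label{rot}
\int\nabla Q\cdot[\nabla A,Q]\qquad\text{and}\qquad\int\Big(|[\nabla A,Q]|^2-\nabla Q\cdot\big[[A,\nabla A],Q\big]\Big).
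\end{equation}
For $Q=Q^j$, the first one vanishes, and the second one equals $\CL[Q^j]([A,Q^j])\ge0$. Both expressions pass to the weak $H^1$ limit.

Every compactly supported tangent field $P\in H^1\cap L^\infty$ along $Q^\infty$ has the form $[A,Q^\infty]$, with $A=s_+^{-2}[P,Q^\infty]$. By density, $Q^\infty$ is therefore weakly harmonic. Weakly harmonic maps from a planar domain to a compact manifold are smooth, by H\'elein's theorem \cite{Hel}. The second expression in \eqref{rot} now gives (b).
\end{proof}

\subsection{Necks with small energy}

The following lemma does not use stability.

\begin{lemma}\label{Lem:Neck}
For every $\ell\ge2$ there is $\eta_\ell>0$ with the following property. If $Q$ solves \eqref{EL} in $B_{e^\ell}$, $\eps\le\eta_\ell$ and $E:=\mcF_\eps(Q;A_\ell)\le\eta_\ell$, then
\[
\nu(B_1)\le\frac E{\sinh2\ell}.
\]
\end{lemma}

\begin{proof}
Suppose that this fails for solutions $Q^j$ with $\eps_j\to0$ and $E_j\to0$. By \eqref{Poh}, $E_j>0$. Let $P^j\in\mcS_*$ be the point nearest to the value of $Q^j$ at $(1,0)$, and set
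\[
u^j=E_j^{-1/2}(Q^j-P^j).
\]
By Lemma \ref{Lem:Small}, locally in $A_\ell$, the maps $u^j$ are bounded in $H^2$,
\[
\dist(Q^j,\mcS_*)=o(E_j^{1/2}),\qquad\text{and}\qquad E_j^{-1}\eps_j^{-2}W(Q^j)\to0\ \text{ in }L^1 .
\]
Along a subsequence, $P^j\to P$ and $u^j\to u$ locally uniformly and in $H^1_{loc}$. The map $u$ takes values in $T_P\mcS_*$, and $\int_{A_\ell}|\nabla u|^2\le2$.

The commutator with $P$ is injective on $T_P\mcS_*$. Hence $\Div[Q^j,\nabla u^j]=0$ and \eqref{flux} give $\Delta u=0$ and $\int_0^{2\pi}u_t\,d\f=0$. Therefore
\[
u=u_0+\sum_{k\neq0}\big(\alpha_ke^{|k|t}+\beta_ke^{-|k|t}\big)e^{ik\f}
\]
with $u_0$ constant. For every $t$,
\begin{align*}
\int_0^{2\pi}\big(|u_\f|^2-|u_t|^2\big)\,d\f&\le4\pi\sum_{k\ne0}k^2\big(|\alpha_k|^2+|\beta_k|^2\big),\\
\int_{A_\ell}|\nabla u|^2&=4\pi\sum_{k\ne0}|k|\sinh(2|k|\ell)\big(|\alpha_k|^2+|\beta_k|^2\big).
\end{align*}
So the first integral is at most $2/\sinh2\ell$. Averaging \eqref{Poh} over $0<t<1$, we obtain $\limsup_j\nu_j(B_1)/E_j\le1/(2\sinh2\ell)$, which is a contradiction.
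\end{proof}

\section{Quantization}\label{sec:quant}

{\bf Strategy}. There are about $|\log\eps|$ dyadic scales between the core of a defect and the size of the domain. By \eqref{Hyp}, at most of these scales the solution is stable on a long annulus and has bounded energy per scale. The Pohozaev identity encodes the enclosed bulk energy in the Hopf differential of the limit map, and Theorem \ref{Thm:Cyl} then determines it.

\subsection{The far field of a defect}

\begin{proposition}\label{Prop:Far}
Let $\eps_j\to0$ and $T_j\to\infty$, and let $Q^j$ solve \eqref{EL} in $B_{e^{T_j}}$ with $\eps=\eps_j$. Assume that $Q^j$ is stable in $A_{T_j}$, that $\liminf_j\nu_j(B_1)>0$, and that for some $M$,
\[
\mcF_{\eps_j}(Q^j;A_T)\le MT\quad\text{for }1\le T\le T_j .
\]
Then $\nu_j(B_1)\to\kappa$ and $\mcD(Q^j;0,1)\to0$. For large $j$, $Q^j$ is non-orientable on some circle $\partial B_r$ with $1<r<2$.
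\end{proposition}

\begin{proof}
It suffices to prove the conclusions along a subsequence. We apply Lemma \ref{Lem:Limit} in $U=\RR^2\setminus\{0\}$. In the coordinates $(\f,t)\in\RR^2$, the limit lifts as
\[
Q^\infty=s_+\Big(n\otimes n-\frac13I_3\Big),\qquad n(\f+2\pi,t)=\sigma n(\f,t),\quad\sigma\in\{\pm1\},
\]
where $n$ is a harmonic map into $\Ss^2$. Note that $|\nabla Q^\infty|^2=2s_+^2|\nabla n|^2$.

The Hopf differential $h=|n_\f|^2-|n_t|^2-2i\,n_\f\cdot n_t$ is a $2\pi$-periodic holomorphic function of $\f+it$. Its integral over $\{|t|<T\}$ in absolute value is $O(T)$. Its non-constant Fourier modes grow exponentially as $t\to+\infty$ or as $t\to-\infty$, so they vanish. Thus $h$ is constant.

Let $I$ be a compact interval such that $\{t\in I\}$ misses $\Sigma$. We average \eqref{flux} and \eqref{Poh} over $I$ and use Lemma \ref{Lem:Limit}(a). This shows that $h$ is real, and that the mean of $\nu_j(B_{e^t})$ over $I$ tends to $\pi s_+^2h=4\kappa h$. Taking $I$ on either side of $0$, we conclude by monotonicity that
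\[
\nu_j(B_1)\to4\kappa h .
\]
In particular $h>0$.

In the variables $(x,y)=\sqrt h\,(\f,t)$, the map $n$ satisfies (H1) with $L=2\pi\sqrt h$. Property (H2) is the limit of the first identity in \eqref{flux}. Property (H3) follows from the energy bound, and (H4) from Lemma \ref{Lem:Limit}(b) and conformal invariance. Theorem \ref{Thm:Cyl} gives $h=\frac14$ and $Q^\infty=\mcR Q_1\mcR^t$. The last assertion follows from the uniform convergence on circles which miss $\Sigma$.
\end{proof}

\begin{proposition}\label{Prop:One}
Assume \eqref{Hyp}. Let $B_{2r_0}(x_\eps)\subset\Omega$ and $0<\beta<1$, and suppose that $\liminf_{\eps\to0}\nu_\eps(B_{\eps^\beta}(x_\eps))>0$. Then:
\begin{enumerate}[(a)]
\item $\nu_\eps(B_{\eps^\alpha}(x_\eps))\to\kappa$ for every $\alpha\in(0,\beta)$;
\item if $0<\alpha<\alpha'<\beta$ and $\eps$ is small, $Q_\eps$ is non-orientable on some circle $\partial B_r(x_\eps)$ with $\eps^{\alpha'}<r<\eps^\alpha$;
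\item $|\log\eps|^{-1}\int_{\eps^\beta}^{r_0}\mcD(Q_\eps;x_\eps,r)\,\frac{dr}r\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta>0$, and let $S_\eps\subset[\beta\log\eps,\log r_0]$ be sets of measure at least $\theta|\log\eps|$. We claim that there are $t_\eps\in S_\eps$ such that the maps $Q_\eps(x_\eps+e^{t_\eps}\,\cdot)$ satisfy the hypotheses of Proposition \ref{Prop:Far}. These maps solve \eqref{EL} with the parameter $\eps e^{-t_\eps}\le\eps^{1-\beta}$.

Let $N_\eps=\ind(Q_\eps;\Omega)$, and choose $T_\eps\to\infty$ with $T_\eps(1+N_\eps)=o(|\log\eps|)$. We discard three sets of values of $t$.
\begin{itemize}
\item Those with $t>\log r_0-T_\eps$. In $S_\eps$, they have measure at most $T_\eps$.
\item Among the others, those for which $Q_\eps$ is unstable in $x_\eps+e^tA_{T_\eps}$. Disjoint annuli give independent negative directions. Hence a $2T_\eps$-separated set of such values has at most $N_\eps$ elements, and the whole set has measure at most $4T_\eps N_\eps$.
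\item Those for which the energy in $(x_\eps+e^tA_T)\cap B_{r_0}(x_\eps)$ exceeds $MT$ for some $T>0$. By the Hardy-Littlewood maximal inequality in the variable $t$, they have measure at most $C\Lambda|\log\eps|/M$.
\end{itemize}
If $M$ is large and $\eps$ is small, some $t_\eps\in S_\eps$ remains. This proves the claim.

To obtain (a), take intervals $S_\eps$ on either side of $\alpha\log\eps$, and use the monotonicity of $\nu_\eps(B_r(x_\eps))$ in $r$. For (b), let $S_\eps$ be the middle third of $[\alpha'\log\eps,\alpha\log\eps]$. Finally, $\mcD$ is bounded by \eqref{Linfty}. If (c) failed, then for some $\theta>0$ and along a subsequence we could take $S_\eps=\{t:\mcD(Q_\eps;x_\eps,e^t)\ge\theta\}$. This contradicts Proposition \ref{Prop:Far}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Entire}}

If $W(Q)\equiv0$, then $Q$ is a bounded harmonic function, hence constant. So $W(Q)\not\equiv0$. The maps $Q_\eps(x)=Q(x/\eps)$ satisfy \eqref{Hyp} in $\Omega=B_2$. Proposition \ref{Prop:One} applies with $x_\eps=0$, $r_0=1$ and any $\beta\in(0,1)$.

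Part (a) gives (i). Since $Q$ is Lipschitz and $W(Q)$ is integrable, $\dist(Q,\mcS_*)\to0$ at infinity. The restrictions of $Q$ to large circles are thus homotopic near $\mcS_*$, and (b) gives (ii). Part (c) with $\beta\to1$ gives (iii), because $\mcD$ is bounded.

If the index is finite, then $Q$ is stable outside a compact set. If moreover the energy on dyadic annuli is bounded, Proposition \ref{Prop:Far} applies to $Q(r_j\,\cdot)$ for every sequence $r_j\to\infty$. This proves the last assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{Thm:Quant}}

Fix $\Omega'\Subset\Omega''\Subset\Omega$, and $r_0>0$ with $2r_0<\dist(\Omega'',\partial\Omega)$. We call a sequence of points $x_\eps$ a \emph{core} if it stays in a compact subset of $\Omega$ and
\[
\liminf_{\eps\to0}\dist(Q_\eps(x_\eps),\mcS_*)>0 .
\]
By \eqref{core}, Proposition \ref{Prop:One} applies to a core for every $\beta\in(0,1)$.

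\step{1} We describe one core $(x_\eps)$. Let $0<\alpha_1<\alpha_2<1$. We claim that
\begin{equation}\label{gap}
\dist(Q_\eps,\mcS_*)\to0\quad\text{uniformly on }B_{\eps^{\alpha_1}}(x_\eps)\setminus B_{\eps^{\alpha_2}}(x_\eps).
\end{equation}
Otherwise, along a subsequence, this annulus contains a second core $(x'_\eps)$. For $\alpha_2<\alpha_3<1$, the disks of radius $\eps^{\alpha_3}$ around $x_\eps$ and $x_\eps'$ are disjoint and lie in $B_{\eps^{\alpha_1/2}}(x_\eps)$. Proposition \ref{Prop:One}(a) then gives $2\kappa\le\kappa$, which is absurd.

By \eqref{gap} and Proposition \ref{Prop:One}, every core has properties (iii) and (iv) of the theorem. Moreover, by \eqref{lower},
\begin{equation}\label{cost}
\liminf_{\eps\to0}\frac{\mcF_\eps(Q_\eps;B_{\eps^\alpha}(x_\eps))}{|\log\eps|}\ge2\kappa(1-\alpha)\quad\text{for }0<\alpha<1 .
\end{equation}

\step{2} We select the points. Suppose that cores $z_1^\eps,\dots,z_J^\eps\in\Omega''$ satisfying (i) have been chosen, starting with $J=0$. Suppose also that, for some $\alpha\in(0,1)$, $\dist(Q_\eps,\mcS_*)$ does not tend to $0$ uniformly on $\Omega''\setminus\bigcup_jB_{\eps^\alpha}(z_j^\eps)$. Along a subsequence, we find a new core in this set. By \eqref{gap}, the enlarged family again satisfies (i) for all exponents.

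By \eqref{cost} with $\alpha\to0$, any such family has $2\kappa J\le\Lambda$. So the process stops. At that point, the uniform convergence in (ii) holds with $\Omega''$ in place of $\Omega'$.

\step{3} It remains to exclude diffuse bulk energy. In view of (iii), it is enough to show that $\nu_\eps(G)\to0$, where
\[
G=\Omega'\setminus\bigcup_jB_{\eps^{1/5}}(z_j^\eps).
\]
We first note that
\begin{equation}\label{mu}
\mu_\eps:=\sup\big\{\nu_\eps(B_{\eps^{1/3}}(x)):\ \dist(x,G)\le\eps^{1/3}\big\}\to0 .
\end{equation}
Indeed, if not, Proposition \ref{Prop:One}(b) would give a circle of radius less than $\eps^{1/4}$, centered at such a point $x$, on which $Q_\eps$ is non-orientable. But by Step 2, $Q_\eps$ is close to $\mcS_*$ on the whole disk bounded by this circle.

Let $\rho=\eps^{2/3}$. Cover $G$ by disks $B_\rho(x_i)$ with $x_i\in G$, such that the disks $B_{4\rho}(x_i)$ have bounded overlap. Call $B_\rho(x_i)$ bad if $\mcF_\eps(Q_\eps;B_{4\rho}(x_i))>\eta_0$. The number $N$ of bad disks is at most $C|\log\eps|$. By Lemma \ref{Lem:Small}, the other disks have total $\nu_\eps$-measure at most $C\eps^2\rho^{-2}|\log\eps|\to0$. We must show that the $\nu_\eps$-measure $\nu_\eps^{bad}$ of the union of the bad disks tends to $0$.

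\step{4} We use the ball growth procedure of Jerrard and Sandier; see \cite[Chapter 4]{SS}. Whenever two closed disks meet, they are replaced by one disk which contains both and whose radius is the sum of their radii. Between mergers, all disks are dilated about their centers at unit rate in $\log r$.

We start from the bad disks and run this procedure for the time $T=\frac14|\log\eps|$. The sum of the radii stays below $N\rho e^T=N\eps^{5/12}=o(\eps^{1/3})$. By \eqref{mu}, every disk which appears has $\nu_\eps$-measure at most $\mu_\eps$.

The procedure sweeps out at most $2N$ annuli with disjoint interiors. Let $B^i$ be the inner disk of the $i$-th annulus, and $\ell_i$ its thickness in the variable $\log r$. At every time, each bad disk lies in the inner disk of one of the annuli being swept. Hence
\begin{equation}\label{sweep}
T\,\nu_\eps^{bad}\le\sum_i\ell_i\,\nu_\eps(B^i).
\end{equation}

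Fix $\ell\ge2$. Divide each annulus into concentric pieces of thickness $2\ell$ and one thinner remainder. The remainders and the pieces with energy greater than $\eta_\ell$ contribute to the sum in \eqref{sweep} at most
\[
2\ell\mu_\eps\Big(2N+\frac{\Lambda|\log\eps|}{\eta_\ell}\Big)=o(|\log\eps|).
\]
All radii are at least $\rho\gg\eps$, so Lemma \ref{Lem:Neck} applies to every other piece after scaling. If such a piece lies in the $i$-th annulus and has energy $E$, then $\nu_\eps(B^i)\le E/\sinh2\ell$. These pieces contribute at most $2\ell\Lambda|\log\eps|/\sinh2\ell$. Therefore
\[
\limsup_{\eps\to0}\nu_\eps^{bad}\le\frac{8\ell\Lambda}{\sinh2\ell}.
\]
Letting $\ell\to\infty$ completes the proof of (ii). The convergence of the measures follows from (i), (ii) and (iii). \hfill$\Box$

\end{document}
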